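\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\LM}{\mathbb{L}_{\mathcal{M}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\oM}{\mathrm{o}(\mathcal{M})}
\newcommand{\WF}{\mathrm{WF}(\mathcal{M})}
\newcommand{\DefM}{\mathrm{Def}_{\mathbb{L}_{\mathcal{M}}}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\CA}{\Delta^1_1\text{-}\mathrm{CA}}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathrm{AC}}
\newcommand{\Coll}{\Sigma^1_1\text{-}\mathrm{Coll}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\fin}[1]{\hfill$\square$~(#1)\par\medskip}

\begin{document}

\title{Short Proofs of the Set Theoretical Barwise--Schlipf Theorems}
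\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Enayat proved that a nonstandard model $\M$ of ZFC expands to a model of G\"odel--Bernays class theory with $\Delta^1_1$-Comprehension exactly when unboundedly many of its rank initial segments $\M(\alpha)$ are elementary in $\M$ for the infinitary formulae in the well-founded part of $\M$. He also proved that for countable $\M$ the expansion can be made to satisfy $\Sigma^1_1$-Choice. We give short, self-contained proofs of both theorems. The hard direction of the first reduces to one observation: the function that records where elementarity first fails has a $\Delta^1_1$ graph. No choice is needed, so the first theorem holds for models of ZF, as Enayat suspected. The second then follows by ordinary forcing of global choice.
\end{abstract}

\sect{1.~INTRODUCTION}

The results treated here descend from the following theorem on models of Peano Arithmetic, in which $\mathrm{Def}(\M)$ consists of the parametrically definable subsets of $\M$.

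\hd{1.1.~Theorem.}(Barwise--Schlipf \cite{BS}) \textit{For a nonstandard model $\M$ of $\mathrm{PA}$, these conditions are equivalent:}

\hd{(a)}\textit{$\M$ is recursively saturated.}

\hd{(b)}\textit{Some expansion $(\M,\X)$ satisfies $\mathrm{ACA}_0+\CA$.}

\hd{(c)}\textit{$(\M,\mathrm{Def}(\M))$ satisfies $\mathrm{ACA}_0+\CA+\SAC$.}
\medskip

Feferman and Stavi each found an elementary proof of $(a)\Rightarrow(c)$; see \cite{Sm}. For $(b)\Rightarrow(a)$, Barwise and Schlipf took an omitted recursive type $\langle\varphi_n(x):n<\omega\rangle$, considered the function sending $x$ to the least $n$ for which $\varphi_n(x)$ fails, and argued that the \emph{range} of this function is $\Delta^1_1$. Enayat and Schmerl \cite{ES} discovered that the proposed $\Pi^1_1$ definition is incorrect. They gave a different proof, whose main case uses a lemma of Kaufmann and Schmerl \cite{KS} to turn an omitted type into an omitted type of nested intervals.

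In set theory, Schlipf \cite{Sch} characterized the nonstandard models of ZF that expand to $\GB+\CA$ in terms of the admissible set $\mathrm{HYP}(\M)$, and showed that the countable ones that satisfy ZFC also expand to $\GB+\SAC$. Enayat \cite{En} then obtained the two theorems below, which do not mention admissible sets. Here $\M(\alpha)=(\V(\alpha),\in)^{\M}$, $\LM$ is the set of $\mathbb{L}_{\infty,\omega}$-formulae in the well-founded part of $\M$, and $\DefM$ is the family of subsets of $M$ that these formulae define with parameters. Theorem A is proved in \cite{En} for models of ZFC, and the version for ZF is suggested there.

\hd{Theorem A.}\textit{For a nonstandard model $\M$ of $\mathrm{ZF}$, of any cardinality, these conditions are equivalent:}

\hd{(a)}\textit{The ordinals $\alpha$ of $\M$ with $\M(\alpha)\prec_{\LM}\M$ are unbounded in $\Ord^{\M}$.}

\hd{(b)}$(\M,\DefM)\models\GB+\CA$.

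\hd{(c)}\textit{Some expansion $(\M,\X)$ satisfies $\GB+\CA$.}

\hd{Theorem B.}\textit{For a countable nonstandard model $\M$ of $\mathrm{ZFC}$, these conditions are equivalent:}

\hd{(a)}\textit{The ordinals $\alpha$ of $\M$ with $\M(\alpha)\prec_{\LM}\M$ are unbounded in $\Ord^{\M}$.}

\hd{(b)}\textit{Some expansion $(\M,\X)$ satisfies $\GB+\CA+\SAC$.}
\medskip

The proof in \cite{En} of the hard implication $(c)\Rightarrow(a)$ of Theorem A follows the plan of \cite{ES}. It relies on a saturation theorem from \cite{Cond} and splits into two cases, the second of which needs a transfinite version of the Kaufmann--Schmerl construction and the axiom of choice. We return instead to the function of Barwise and Schlipf, and apply comprehension to its \emph{graph}. A total function with a $\Sigma^1_1$ graph has a $\Delta^1_1$ graph, and once the graph is a class, so is the range. If (a) fails, we apply this to the function that sends $\alpha$ to the least rank of a formula on which $\M(\alpha)$ and $\M$ disagree. The standard ordinals then form a class, which is absurd (Lemma 3.4).

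Theorem B is proved in \cite{En} by forcing for infinitary formulae, with a generic built from generics over rank initial segments so as to preserve saturation. We reverse the order of the steps. We first show that $\DefM$ satisfies $\Sigma^1_1$-Collection, which also gives $(a)\Rightarrow(b)$ of Theorem A, and only then add global choice. Any sufficiently generic filter preserves $\Sigma^1_1$-Collection, so the forcing argument involves neither infinitary logic nor saturation.

The other ingredients are known, and we include their proofs. Lemma 3.2 is \cite[Lemma 3.2(a)]{En}, and Lemma 3.3 is a form of \cite[Proposition 2.8]{Cond}. Bounding the complexity of witnesses, as in Theorem 3.1(a), is the idea of Feferman and Stavi, also used in \cite{En}; we carry it out by underspill in a single $\M(\alpha)$. The forcing for global choice was found by several people and published by Felgner \cite{Fe}, and preserving a collection principle by collecting names is a standard device.

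\sect{2.~PRELIMINARIES}

\hd{2.1.~Definition.}(Models and formulae) Let $\M$ be a nonstandard (that is, ill-founded) model of ZF with universe $M$.

\hd{(a)}$\WF$ is the well-founded part of $\M$, identified with its transitive collapse. Its ordinals are called \emph{standard}, and $\oM$ is the set of them. An element of $M$ lies in $\WF$ iff its rank is standard. There is no greatest standard ordinal and no least nonstandard ordinal.

\hd{(b)}Formulae of $\mathbb{L}_{\infty,\omega}$ are built from atomic formulae in $=$ and $\in$ by $\neg$, $\exists v$, and conjunctions of sets of formulae, and have finitely many free variables. They are coded by sets in the usual way \cite[Chapter III]{Ba}, so that proper subformulae have smaller rank. For $\xi\in\Ord^{\M}$, let $\F(\xi)$ be the set of formulae of rank less than $\xi$, as computed in $\M$. Thus
\[
\LM=\bigcup_{\xi\in\oM}\F(\xi).
\]
A formula that $\M$ forms from members of $\LM$ by one of the three operations is well-founded, and so is again in $\LM$.

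\hd{(c)}An \emph{assignment} for $\varphi$ is a function in $\M$ on the free variables of $\varphi$. For $\mathbb{L}\subseteq\LM$, the notation $\M(\alpha)\prec_{\mathbb{L}}\M$ means that $\M(\alpha)$ and $\M$ agree on $\varphi[s]$ for all $\varphi\in\mathbb{L}$ and all assignments $s$ with values in $\M(\alpha)$.

\hd{(d)}$\Sat(\xi,S)$ is the first order statement that $S$ consists of pairs $\langle\varphi,s\rangle$, with $\varphi\in\F(\xi)$ and $s$ an assignment for $\varphi$, and that $S$ obeys Tarski's clauses for truth in the universe at every $\varphi\in\F(\xi)$. For standard $\xi$ put
\[
T_\xi=\{\langle\varphi,s\rangle:\varphi\in\F(\xi)\text{ and }\M\models\varphi[s]\}.
\]
Clearly $\Sat(\xi,T_\xi)$ holds.

\hd{2.2.~Proposition.}(Absoluteness) \textit{Let $\varphi\in\LM$, and let $s$ be an assignment for $\varphi$.}

\hd{(a)}\textit{If $s$ has values in $\M(\alpha)$, then $\M(\alpha)\models\varphi[s]$ iff $\M$ satisfies ``$\,\V(\alpha)\models\varphi[s]$''.}

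\hd{(b)}\textit{If $\Sat(\xi,S)$ holds and $\varphi\in\F(\xi)$, where $\xi$ may be nonstandard, then $\langle\varphi,s\rangle\in S$ iff $\M\models\varphi[s]$.}

\hd{Proof.}In each part both sides obey the same recursive clauses. Since $\varphi$ is well-founded, induction on $\varphi$ applies.\fin{Proposition 2.2}

\hd{2.3.~Definition.}(Class theories) Models of class theory are written $(\M,\X)$, with $\X\subseteq\mathcal{P}(M)$. A formula is \emph{first order} if it has no class quantifiers, and $\Sigma^1_1$ if it is $\exists X\,\psi$ with $\psi$ first order. Set and class parameters are always allowed, and equality of classes is defined by extensionality.

The theory $\GB$ consists of ZF for sets, comprehension for first order formulae, and replacement: the image of a set under a class function is a set. It includes no form of choice. It proves separation and collection for first order formulae, and that every nonempty class of ordinals has a least element. In particular,
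\begin{equation}\tag{$*$}
\text{if $\M$ is nonstandard and $(\M,\X)\models\GB$, then $\oM\notin\X$.}
\end{equation}
The scheme $\CA$ says that $U\in\X$ whenever $U$ and $M\setminus U$ are both $\Sigma^1_1$-definable. With $(Y)_y=\{v:\langle y,v\rangle\in Y\}$, the other two schemes are
\begin{align*}
\Coll:&\qquad \forall x\,\exists X\,\psi(x,X)\to\exists Y\,\forall x\,\exists y\,\psi(x,(Y)_y),\\
\SAC:&\qquad \forall x\,\exists X\,\psi(x,X)\to\exists Y\,\forall x\,\psi(x,(Y)_x),
\end{align*}
for $\Sigma^1_1$ formulae $\psi$. Two classes can be coded as one, so it suffices to verify these schemes for first order $\psi$.

\hd{2.4.~Proposition.}\textit{The following hold in every model of $\GB$.}

\hd{(a)}\textit{$\Coll$ implies $\CA$.}

\hd{(b)}\textit{If there is a class function $g$ from $\Ord$ onto $\V$, then $\Coll$ implies $\SAC$.}

\hd{(c)}\textit{If $\CA$ holds, then every $\Sigma^1_1$-definable function whose domain is a class is itself a class.}

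\hd{Proof.}(a) Let $\exists X\,\psi^+$ define $U$ and let $\exists X\,\psi^-$ define its complement. Apply $\Coll$ to $\psi^+\vee\psi^-$ to get $Y$. Then $U$ has the first order definition $\exists y\,\psi^+(x,(Y)_y)$.

(b) Given $Y$ from $\Coll$, assign to $x$ the class $(Y)_{g(\gamma)}$, where $\gamma$ is least with $\psi(x,(Y)_{g(\gamma)})$.

(c) We have $\langle x,y\rangle\notin f$ iff either $x\notin\mathrm{dom}(f)$ or $\exists z\,(z\neq y\wedge\langle x,z\rangle\in f)$. This is $\Sigma^1_1$, since existential quantifiers commute.\fin{Proposition 2.4}

\sect{3.~PROOF OF THEOREM A}

In Theorem A, $(b)\Rightarrow(c)$ is immediate. By Proposition 2.4(a), the other implications are contained in the next theorem.

\hd{3.1.~Theorem.}\textit{Let $\M$ be a nonstandard model of $\mathrm{ZF}$.}

\hd{(a)}\textit{If $\M(\alpha)\prec_{\LM}\M$ for unboundedly many $\alpha$, then $(\M,\DefM)\models\GB+\Coll$.}

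\hd{(b)}\textit{If $(\M,\X)\models\GB+\CA$, then $\M(\alpha)\prec_{\LM}\M$ for unboundedly many $\alpha$.}

\hd{Proof of (a).}Replacing class parameters by their definitions turns a first order formula into an $\LM$-formula with set parameters, so comprehension holds. For replacement, let $\varphi(x,y)\in\LM$ define a function and let $d\in M$. Choose $\M(\alpha)\prec_{\LM}\M$ containing $d$ and the parameters of $\varphi$. By elementarity the image of $d$ is
\[
\{y\in\V(\alpha):\exists x\in d\ \ \V(\alpha)\models\varphi(x,y)\},
\]
which is a set of $\M$ by Proposition 2.2(a). Hence $\GB$ holds.

For $\Coll$, suppose that $\forall x\,\exists X\,\psi(x,X)$ holds, with $\psi$ first order. Fix variables $u,v$ not occurring in $\psi$, and call a formula \emph{binary} if its free variables are among $u,v$. By pairing parameters, every member of $\DefM$ has the form
\[
X_{\varphi,m}=\{a\in M:\M\models\varphi(m,a)\},
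\]
with $\varphi\in\LM$ binary and $m\in M$. For binary $\varphi$, form $\psi_\varphi(x)$ from $\exists u\,\psi(x,X)$ by replacing each subformula $t\in X$ with $\exists v\,(v=t\wedge\varphi)$, and the class parameters with their definitions. The operation $\varphi\mapsto\psi_\varphi$ is definable in $\M$, and all the $\psi_\varphi$ share one finite list of set parameters. If $\varphi\in\LM$, then $\psi_\varphi(x)$ is in $\LM$ and says that $\psi(x,X_{\varphi,m})$ holds for some $m$. Within $\M$, for each ordinal $\xi$ form
\[
\theta_\xi(x):=\bigvee\{\psi_\varphi(x):\varphi\in\F(\xi)\text{ is binary}\}.
\]

Choose $\M(\alpha)\prec_{\LM}\M$ containing the parameters. Each $x$ in $\M(\alpha)$ satisfies $\psi_\varphi$ in $\M$, and hence in $\M(\alpha)$, for some binary $\varphi\in\LM$. By Proposition 2.2(a), it follows that
\[
\M\models\text{``}\,\V(\alpha)\models\forall x\,\theta_\xi(x)\text{''}
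\]
for every nonstandard $\xi$. The least $\xi$ with this first order property is therefore standard. For this $\xi$ we have $\theta_\xi\in\LM$, so Proposition 2.2(a) and elementarity give $\M\models\forall x\,\theta_\xi(x)$. Thus every $x$ has a witness among the sections of
\[
Y=\{\langle\langle\varphi,m\rangle,a\rangle:\varphi\in\F(\xi)\text{ is binary},\ m\in M,\ a\in X_{\varphi,m}\}.
\]

It remains to see that $Y\in\DefM$. By $\in$-recursion in $\M$, alternating the variables $w$ and $w'$, let
\[
E_b(w):=\forall w'\Big(w'\in w\leftrightarrow\bigvee_{c\in b}E_c(w')\Big).
\]
By induction on $b\in\WF$, the formula $E_b$ is in $\LM$ and defines $b$. Hence $\langle\langle w,u\rangle,v\rangle\in Y$ is expressed by the $\LM$-formula $\bigvee_\varphi\big(E_\varphi(w)\wedge\varphi(u,v)\big)$, where $\varphi$ ranges over the binary members of $\F(\xi)$.\fin{Theorem 3.1(a)}

Part (b) is Lemma 3.4 below. In Lemmas 3.2--3.4 we assume that $\M$ is nonstandard and that $(\M,\X)\models\GB+\CA$.

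\hd{3.2.~Lemma.}\textit{$T_\xi\in\X$ for every standard $\xi$.}

\hd{Proof.}We use induction on $\xi$, outside the model. We have $T_0=\varnothing$, and Tarski's clauses give a first order definition of $T_{\xi+1}$ from $T_\xi$. Let $\xi$ be a limit, and consider the function that sends $\langle\varphi,s\rangle$, for $\varphi\in\F(\xi)$, to the truth value $i\in\{0,1\}$ of $\varphi[s]$ in $\M$. By the induction hypothesis and Proposition 2.2(b), it is defined by
\[
\exists S\,\exists\eta<\xi\ \big[\Sat(\eta,S)\wedge\varphi\in\F(\eta)\wedge(i=1\leftrightarrow\langle\varphi,s\rangle\in S)\big].
\]
So it is a class by Proposition 2.4(c), and $T_\xi\in\X$.\fin{Lemma 3.2}

\hd{3.3.~Lemma.}(Reflection) \textit{For every standard $\xi$ and every $\beta\in\Ord^{\M}$ there is $\alpha>\beta$ with $\M(\alpha)\prec_{\F(\xi)}\M$.}

\hd{Proof.}Work in $(\M,\X)$, where $T_\xi$ is a class. By collection, for each $\gamma$ there is a least $h(\gamma)>\gamma$ such that, whenever $\langle\exists v\,\varphi,s\rangle\in T_\xi$ and $s$ has values in $\V(\gamma)$, some witness according to $T_\xi$ lies in $\V(h(\gamma))$. Put $\alpha=\sup_{n\in\omega}h^n(\beta)$. Assignments are finite, so $\M(\alpha)$ contains a witness for every true existential formula of $\F(\xi)$ with parameters in $\M(\alpha)$. The Tarski--Vaught induction on formulae now gives $\M(\alpha)\prec_{\F(\xi)}\M$.\fin{Lemma 3.3}

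\hd{3.4.~Lemma.}\textit{For every $\beta\in\Ord^{\M}$ there is $\alpha>\beta$ with $\M(\alpha)\prec_{\LM}\M$.}

\hd{Proof.}Suppose that $\beta$ is a counterexample. Then for \emph{every} $\alpha>\beta$ we may define a standard ordinal
\[
f(\alpha)=\text{the least rank of a formula $\varphi\in\LM$ such that }\M(\alpha)\not\prec_{\{\varphi\}}\M.
\]
Let $\mathrm{First}(\alpha,\xi,S,\eta)$ be the first order statement that $\eta$ is the least rank of a formula $\varphi\in\F(\xi)$ for which, for some assignment $s$ with values in $\V(\alpha)$, the assertions $\V(\alpha)\models\varphi[s]$ and $\langle\varphi,s\rangle\in S$ differ in truth value. We claim that for $\alpha>\beta$,
\[
f(\alpha)=\eta\quad\text{iff}\quad(\M,\X)\models\exists S\,\exists\xi\ \big[\Sat(\xi,S)\wedge\mathrm{First}(\alpha,\xi,S,\eta)\big].
\]
From left to right, take $\xi=\eta+1$ and $S=T_\xi$, which is a class by Lemma 3.2. Conversely, let $S$ and $\xi$ be witnesses. By Proposition 2.2, on formulae in $\F(\xi)\cap\LM$ the disagreements between $\V(\alpha)$ and $S$ are exactly the disagreements between $\M(\alpha)$ and $\M$. So there is none at a rank below $f(\alpha)$, and $f(\alpha)\leq\eta<\xi$. Since $f(\alpha)<\xi$, there is one at rank $f(\alpha)$. Hence $\eta=f(\alpha)$, whether or not $\xi$ is standard, and the claim is proved.

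By Proposition 2.4(c), $f\in\X$. First order comprehension then gives
\[
C=\{\eta\in\Ord^{\M}:\exists\alpha>\beta\ \ \eta\leq f(\alpha)\}\in\X.
\]
The values of $f$ are standard, so $C\subseteq\oM$. By Lemma 3.3, $\oM\subseteq C$. This contradicts $(*)$.\fin{Lemma 3.4 and Theorem 3.1}

\hd{3.5.~Remark.}The same step repairs the original proof of $(b)\Rightarrow(a)$ in Theorem 1.1. Let $\M$ be nonstandard, let $(\M,\X)\models\mathrm{ACA}_0+\CA$, and suppose that $\M$ omits a finitely realizable recursive type $\langle\varphi_n(x):n<\omega\rangle$. Extend the sequence to all $n\in M$ by a formula representing it, and let $f(x)$ be the least $n$ such that $\varphi_n(x)$ fails. Then $f(x)=n$ iff some $S\in\X$ obeys Tarski's clauses on the subformulae of $\varphi_0,\dots,\varphi_n$ and declares $\varphi_n(x)$ to be the first false member of this list. Indeed, for standard $n$ a class obeying these clauses is definable, and no nonstandard $n$ qualifies because $S$ is correct on standard formulae. So $f\in\X$, and $\omega=\{k:\exists x\ k\leq f(x)\}\in\X$, contrary to induction.

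This is consistent with \cite[Theorem 3]{ES}, by which $\omega$ need not be $\Delta^1_1$-definable in $(\M,\mathrm{Def}(\M))$ when $\M$ is not recursively saturated. Our definition of $\omega$ uses the class parameter $f$, which an earlier application of $\CA$ has supplied.

\sect{4.~PROOF OF THEOREM B}

The implication $(b)\Rightarrow(a)$ of Theorem B is part of Theorem A. If (a) holds, then $(\M,\DefM)$ is a countable model of $\GB+\Coll$ by Theorem 3.1(a). So (b) follows from the next theorem.

\hd{4.1.~Theorem.}\textit{Suppose that $\M\models\mathrm{ZFC}$, that $(\M,\X)\models\GB+\Coll$, and that $M$ and $\X$ are countable. Then there is $\mathfrak{Y}\supseteq\X$ with $(\M,\mathfrak{Y})\models\GB+\CA+\SAC$.}

\hd{Proof.}The first stage is the usual forcing of global choice \cite{Fe}. The second checks that it preserves $\Coll$.

\hd{Stage 1.}A \emph{condition} is a function in $\M$ whose domain is an ordinal. Conditions are ordered by extension, and $p,q,r$ range over them. By countability, there is an increasing $\omega$-sequence of conditions that meets every dense collection of conditions definable in $(\M,\X)$, with parameters and class quantifiers allowed. Let $G$ consist of the conditions extended by a term of this sequence. As usual, $G$ also meets every definable collection that is dense above a member of $G$. We use the classes $A\in\X$ as names, and put
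\[
A^G=\{a\in M:\exists p\in G\ \langle p,a\rangle\in A\},\qquad\mathfrak{Y}=\{A^G:A\in\X\}.
\]
For finitary sentences of class theory with parameters from $M$ and $\X$, define forcing as follows.
\begin{itemize}
\item $p$ forces $a=b$ or $a\in b$ iff that statement holds in $\M$.
\item $p\Vdash a\in A$ iff $\langle q,a\rangle\in A$ for some condition $q\subseteq p$.
\item $p\Vdash\sigma\wedge\tau$ iff $p$ forces both, and $p\Vdash\neg\sigma$ iff no $q\supseteq p$ forces $\sigma$.
\item $p\Vdash\exists x\,\sigma(x)$ iff $p\Vdash\sigma(a)$ for some $a\in M$.
\item $p\Vdash\exists X\,\sigma(X)$ iff $p\Vdash\sigma(A)$ for some $A\in\X$.
\end{itemize}
Forcing persists under extension. For each formula $\sigma$, the relation $p\Vdash\sigma$ is definable in $(\M,\X)$ uniformly in the parameters, and its definition is first order when $\sigma$ is. Reading each name $A$ as $A^G$ on the left, we have
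\begin{equation}\tag{1}
(\M,\mathfrak{Y})\models\sigma\quad\text{iff}\quad p\Vdash\sigma\text{ for some }p\in G.
\end{equation}
This follows by induction on $\sigma$. For $\wedge$ and $\neg$ one uses that $G$ is directed, and for $\neg$ also that the conditions \emph{deciding} $\sigma$ (forcing $\sigma$ or $\neg\sigma$) are dense.

By (1), for first order $\sigma$ the class $\{\langle p,a\rangle:p\Vdash\sigma(a)\}$ names $\{a:\sigma(a)\}$, so comprehension holds in $(\M,\mathfrak{Y})$. The names $\{\varnothing\}\times A$ show that $\X\subseteq\mathfrak{Y}$. The class $\{\langle p,z\rangle:z\in p\}$ names $g=\bigcup G$, which by density is a function from $\Ord^{\M}$ onto $M$.

For replacement, let $A^G$ be a function and let $d\in M$ be nonempty. Let $D_x$ be the class of conditions deciding $\exists y\,(\langle x,y\rangle\in A)$. We claim that $\bigcap_{x\in d}D_x$ is dense. Work in $(\M,\X)$, fix $p$, and list $d$ as $\{x_i:i<\kappa\}$, with $\kappa$ an infinite cardinal and repetitions allowed. By collection, for each $\gamma$ there is a least $h(\gamma)>\gamma$ such that every condition in $\V(\gamma)$ has an extension in $D_x\cap\V(h(\gamma))$ for each $x\in d$. Iterate $h$ for $\kappa^+$ steps, starting above the rank of $p$ and taking suprema at limits. This yields $\lambda$ of cofinality $\kappa^+$ such that every condition in $\V(\lambda)$ has an extension in each $D_x\cap\V(\lambda)$. Using a well-ordering of $\V(\lambda)$, put $q_0=p$, let $q_{i+1}$ be the first extension of $q_i$ in $D_{x_i}\cap\V(\lambda)$, and take unions at limits. The unions stay in $\V(\lambda)$ because $\mathrm{cf}(\lambda)>\kappa$. Then $q_\kappa$ extends $p$ and lies in every $D_x$, which proves the claim.

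Take $q\in G\cap\bigcap_{x\in d}D_x$. By (1) and the clause for $\exists y$, the restriction of $A^G$ to $d$ is
\[
\{\langle x,y\rangle:x\in d\text{ and }q\Vdash\langle x,y\rangle\in A\}.
\]
This function belongs to $\X$, so its range is a set. Hence $(\M,\mathfrak{Y})\models\GB$.

\hd{Stage 2.}Suppose that $(\M,\mathfrak{Y})\models\forall x\,\exists X\,\psi(x,X)$, with $\psi$ first order. By (1), some $p\in G$ forces $\neg\exists x\,\neg\exists X\,\psi(x,X)$. Unwinding the clauses gives
\[
(\M,\X)\models\forall x\ \forall q\supseteq p\ \exists A\ \big[\exists r\supseteq q\ \ r\Vdash\psi(x,A)\big].
\]
The formula in brackets is first order. Applying $\Coll$ in $(\M,\X)$ to the pairs $\langle x,q\rangle$, we obtain $Y\in\X$ such that $A$ can always be taken to be a section $(Y)_y$. So for each $x$, the class
\[
\{r:\exists y\ \ r\Vdash\psi(x,(Y)_y)\}
\]
is dense above $p$, and therefore meets $G$. By (1), for each $x$ there is $y$ such that $\psi(x,((Y)_y)^G)$ holds. Finally, the name
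\[
Z=\{\langle r,\langle y,a\rangle\rangle:\langle r,a\rangle\in(Y)_y\}
\]
satisfies $(Z^G)_y=((Y)_y)^G$ for all $y$. Thus $Z^G$ witnesses this instance of $\Coll$ in $(\M,\mathfrak{Y})$.

Since $g\in\mathfrak{Y}$, parts (a) and (b) of Proposition 2.4 give $\CA$ and $\SAC$.\fin{Theorem 4.1}

\hd{4.2.~Remark.}Countability was used only to find $G$, and the axiom of choice in $\M$ only to verify replacement in the extension. Neither hypothesis can be omitted from Theorem B: $\GB+\SAC$ proves global choice, and an uncountable counterexample is given in \cite[Remark 4.4]{En}.

\end{document}
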